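# Rigid band behaviour of the doped t–J model at arbitrary t/J in a staggered field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the t–J model on the infinite square lattice at hole concentration $\delta>0$, for arbitrary $t/J$, isotropic or easy-axis exchange, and an arbitrarily weak staggered field. We prove that the spectral function, at any fixed energy resolution, differs from the half-filled one by $O(\sqrt\delta)$ uniformly in momentum. If the holes also repel each other through a sufficiently strong $1/r^3$ potential, the ground state energy is that of the rigidly filled one-hole band up to $O(\delta^2/|\ln\delta|)$. The low-energy inverse photoemission weight then concentrates at the band edge. If the one-hole mass is finite, it fills pockets of total area $\delta$ with the weight of the half-filled photoemission peak. For Ising exchange we prove that the mass is finite for every $t\neq0$.

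---

How large is the Fermi surface of a lightly doped Mott insulator? In the rigid band approximation (RBA) the holes fill the band of a single hole and occupy an area proportional to $\delta$. Alternatively, doping may create a new band with the large Fermi surface of free electrons, as Stephan and Horsch [1] inferred from small clusters. Eder, Ohta and Shimozato [2] re-examined two holes on 16 to 20 sites. They found that the photoemission (PES) spectrum hardly changes near the chemical potential, and that the lowest inverse photoemission (IPES) peaks belong to the one-hole band.

Such data cannot decide what happens at fixed $\delta>0$ on an infinite lattice. Here we prove both findings in that setting, without expanding in $t/J$ or in the exchange anisotropy. The price is a staggered field and, for the IPES statement, a repulsion between holes.

The Hamiltonian is $H+V$, with

$$H=-t\sum_{\langle xy\rangle,\sigma}(\hat c^\dagger_{x\sigma}\hat c_{y\sigma}+{\rm H.c.})+\sum_{\langle xy\rangle}\Big[J_z\big(S^3_xS^3_y-\tfrac14(1-n_x)(1-n_y)\big)+J_\perp(S^1_xS^1_y+S^2_xS^2_y)\Big]-h\sum_x(-1)^xS^3_x,$$

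$$V=v\sum_{\{x,y\}}\frac{n_xn_y}{|x-y|^3}.$$

The $\hat c_{x\sigma}$ exclude double occupancy, $n_x$ is the number of **holes** at $x$, and $N=\sum n_x$. We allow any real $t$, any $0\le J_\perp\le J_z$, any $h>0$ and any $v\geq0$. The model is invariant under $T_x$, the translation by $x$ followed, for odd $x$, by the exchange $\uparrow\leftrightarrow\downarrow$.

A ground state $\omega$ at doping $\delta$ is a $T$-invariant state that minimizes the energy per site at hole density $\delta$. We take it invariant under charge and $S^3$ rotations. Any limit of ground states on tori gives such a state after averaging, which leaves the spin-summed, spatially averaged spectra unchanged. These states are stationary [3].

Let $\Omega$ be the half-filled ground state. We subtract from $H$ a constant and a multiple of $N$, so that $\Omega$ and the bottom of the one-hole spectrum both have energy zero. Then $e(\delta)$ denotes the ground state energy per site.

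For real $g\in C_c^\infty(\mathbb R)$, written as $g(E)=\int\hat g(s)e^{iEs}ds$, put $O_g=\int\hat g(s)\tau_s(O)\,ds$, where $\tau_s$ is the evolution under $H+V$. This operator transfers only energies in the support of $g$. We write $\tau^0_s$ and $O^0_g$ when $V$ is omitted.

For fermionic $O$, let $\Sigma^-_O(k)$ and $\Sigma^+_O(k)$ have Fourier coefficients $\omega(T_x(O)^\dagger O)$ and $\omega(O\,T_x(O)^\dagger)$. Their square roots are $\tau_s$-invariant seminorms in $O$. With $c=(\hat c_{0\uparrow}+\hat c_{0\downarrow})/\sqrt2$,

$$W^\pm(k)=\Sigma^\pm_{c_g}(k)=\int g(E)^2A^\pm(k,E)\,dE$$

are the PES ($-$) and IPES ($+$) weights per spin in the window $g^2$. Both use the hole energy $E$ as their axis. At half filling $A^+=0$, and we call the PES quantities $A_0$ and $W_0$.

Below, $\int dk$ is the average over the Brillouin zone, and pointwise statements hold for almost every $k$. Constants $C$ may depend on the couplings and on $g$, but not on $\delta$ or on the choice of ground state.

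One sum rule sets the standard that a test of the RBA must meet. Since $cc^\dagger=n_0$, the entire IPES weight is $\delta$. A statement about it is informative only if its error is $o(\delta)$.

The RBA makes the following predictions. Let $E_1(k)\le E_2(k)\le\dots$ be the low one-hole bands, and define

$$D(E)=\int dk\;\#\{j:E_j(k)\le E\},\qquad E_F(\delta)=\inf\{E:D(E)\ge\delta\},\qquad e_F(\delta)=\int_0^\delta E_F(\delta')\,d\delta'.$$

The energy should be $e_F(\delta)$. The sum $W^-+W^+$ should remain $W_0$. At low energy, $W^+$ should equal

$$W_F(k)=\int_{E<E_F}g(E)^2A_0(k,E)\,dE .$$

**Theorem 1.** For every $v\ge0$ and every $g$,
$$\sup_k|W^-(k)+W^+(k)-W_0(k)|\le C\sqrt\delta,\qquad \int dk\,W^+\le C\delta .$$

**Theorem 2.** There are $\kappa>0$ and $v_0<\infty$, depending only on $t,J_z,J_\perp,h$, such that the one-hole spectrum below $4\kappa$ consists of finitely many bands, and the following holds for $v\ge v_0$ and small $\delta$.

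(a) We have $0\le e(\delta)-e_F(\delta)\le C\delta^2/|\ln\delta|$. Both $E_F$ and the chemical potential lie in $[0,C\delta]$.

(b) Let $g$ be supported in $(-\kappa,\kappa)$, let $0<\eta\le\kappa$, and put
$$\Delta=D(E_F+\eta)-D(E_F-\eta)+\frac{\delta^2}{\eta|\ln\delta|}.$$
Then
$$\int_{E_1(k)\ge E_F+\eta}dk\;W^+\le\frac{C\delta^2}{\eta|\ln\delta|},\qquad \int dk\,|W^+-W_F|\le C\big(\Delta+\sqrt{\delta\Delta}+\delta^{3/2}\big).$$

Taking $\eta=\delta$, all but $O(\delta/|\ln\delta|)$ of the low-energy IPES weight lies at momenta where the half-filled band is within $C\delta$ of its edge. The consequences for the pockets are drawn after the proofs.

---

We begin with three facts about locality. Let $B_r=[-r,r]^2$. An operator $O$ is *almost local* if, for all $m$,
$$\|O\|_m=\|O\|+\sup_r(1+r)^m\,{\rm dist}(O,\text{operators supported in }B_r)<\infty .$$
We use a standard consequence of Lieb–Robinson bounds [4,5]. Evolution for a time $s$, generated by a sum of translates of an even almost local operator, increases each of these norms by a factor at most polynomial in $s$. This also holds uniformly on tori. In particular, $O_g^0$ is almost local if $O$ is.

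In Lemmas 1–3 the vacuum $\Omega$ is a product state. A site carries the vacuum spin, a flipped spin or a hole. It may also carry finitely many auxiliary fermions $f_j$, which are absent in $\Omega$.

Flips and holes are called *defects*, and $\mathcal N$ counts them. Holes and auxiliary fermions are called *charges*, and $q_x$ counts those at $x$. For a $T$-invariant state let $\rho(\omega)$ be the defect density, and let
$$p(\omega)=\sum_y(1+|y|)^{-3}\,\omega\big(q_0(q_y-\delta_{y0})\big).$$
The expected number of pairs of charges in $B_r$ is at most $C(1+r)^5p$. For $K=\sum_xT_x(K_0)$ we write $\omega[K]=\omega(K_0)$, normalized to vanish in $\Omega$.

**Lemma 1.** Let an almost local $O$ annihilate one of the following subspaces:

- (i) $\Omega$;
- (ii) all states of charge zero;
- (iii) $\Omega$ and all states $f^\dagger_{jx}\Omega$.

Let $P_r$ project on the corresponding states of $B_r$. Then $O=\sum_rO_r$, where $O_r$ is supported in $B_r$, $O_rP_r=0$, and $\|O_r\|\le C_m\|O\|_m(1+r)^{-m}$. Consequently
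$$O^\dagger O\le C_m\|O\|_m^2\sum_r(1+r)^{-m}(1-P_r),$$
and for Hermitian $O$,
$$\pm O\le C_m\|O\|_m\sum_r(1+r)^{-m}(1-P_r).$$
Without auxiliary fermions, every almost local $O$ satisfies $|\omega(O)-\Omega(O)|\le C\|O\|_4\sqrt{\rho(\omega)}$.

*Proof.* Let $O^{(r)}$ be the vacuum expectation of $O$ over the sites outside $B_r$. Put $O_0=O^{(0)}$ and $O_r=O^{(r)}-O^{(r-1)}$. This expansion exists for any almost local $O$ and has the stated decay.

In the three cases, $O^{(r)}P_r=0$ and $P_r\le P_{r-1}$, so $O_rP_r=0$. The operator bounds follow from the Cauchy–Schwarz inequality.

For the last claim, expand $O-\Omega(O)$. Each term has zero vacuum expectation, so $|\omega(O_r)|\le2\|O_r\|\,\omega(1-P_r)^{1/2}$, with $P_r$ as in case (i). ∎

In case (ii), $1-P_r$ is bounded by the charge in $B_r$. In case (iii) it is bounded by the number of defects plus the number of pairs of charges in $B_r$.

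**Lemma 2.** If an automorphism $\alpha$ is generated by a $T$-invariant, charge-conserving sum of almost local terms, then $p(\omega\circ\alpha)\le Cp(\omega)$.

*Proof.* Write $|O|^2=O^\dagger O$. The operator $\alpha(q_0(q_y-\delta_{y0}))$ is a finite sum of terms $|b\,T_y(b')|^2$, where $b,b'$ are almost local and lower the charge by one. Expand $b$ and $b'$ as above.

The product $b_rT_y(b'_s)$ requires a charge in each of $B_r$ and $y+B_s$ or, if these squares overlap, two charges in their union. The distance $u$ between these charges obeys $1+u\le C(1+r+s)(1+|y|)$. Therefore
$$\sum_y(1+|y|)^{-3}\omega(|b_rT_y(b'_s)|^2)\le C(1+r+s)^7\|b_r\|^2\|b_s'\|^2p(\omega).$$
Now sum the square roots over $r$ and $s$. ∎

Tile the lattice by squares $\Box$ of side $R$. Given a state, let $\langle K\rangle_\Box$ be the energy of the state that agrees with it in $\Box$ and is the vacuum outside.

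**Lemma 3.** Let $K$ be a Hermitian, $T$-invariant, charge-conserving sum of almost local terms, acting as usual on the excitations of $\Omega$.

(a) Suppose there are no auxiliary fermions, and that in the sector of charge zero $K$ has kernel $\Omega$ and a gap. Then $K_0$ can be chosen to annihilate $\Omega$. For any vector with finitely many defects, on average over the shifts of the tiling,
$$\Big|\langle K\rangle-\sum_\Box\langle K\rangle_\Box\Big|\le\frac CR\langle\mathcal N\rangle .$$

(b) Suppose that in the sectors of charge zero and one $K$ has kernel (iii) and a gap. Then $K_0$ can be chosen to annihilate (iii). For $T$-invariant $\omega$,
$$|\omega[K]|\le C(\rho+p),\qquad\big|\omega[K]-R^{-2}\langle K\rangle_\Box\big|\le\frac CR(\rho+p).$$

*Proof.* Replace $K_0$ by $\int\hat g(s)e^{iKs}K_0e^{-iKs}ds$, with $g$ even, $g(0)=1$ and $g$ supported inside the gap. With $O_y=[T_y(K_0),K_0]$ we have
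$$[K,K_0]=\tfrac12\sum_y\big(O_y-T_{-y}(O_y)\big).$$
The change in $K_0$ is thus a rapidly convergent sum of differences of translates, which affects neither dynamics nor energies. The new $K_0$ maps the kernel into itself, so $K_0\Omega=0$.

In case (b) also $K_0f_y^\dagger\Omega=\sum_z\mu_{zy}f_z^\dagger\Omega$, with flavour indices suppressed and $\mu$ rapidly decreasing in both $y$ and $z$. Since $Kf_y^\dagger\Omega=0$, we have $\sum_x\mu_{z-x,y-x}=0$. We may therefore subtract $\sum\mu_{zy}f^\dagger_zf_y$ from $K_0$.

Now expand $K_0$ by Lemma 1. A term supported within one square contributes equally to the two energies being compared. For a term of radius $r$ that is cut by the tiling, both contributions are bounded by its norm times the expected number of defects in its support, plus pairs in case (b). It is cut for a fraction at most $Cr/R$ of the shifts. Summing over the terms gives the claims. ∎

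---

Next we consider half filling. A gap is not enough for our purpose. We need every additional spin defect to cost a fixed energy, however small $h$ is.

Take a torus of even side $L$ and rotate the odd sublattice by $\pi$ about the 2-axis. In terms of Pauli matrices, the hole-free Hamiltonian becomes, up to a constant,
$$H^s=-\tfrac14\sum_{\langle xy\rangle}\big(J_z\hat\sigma^3_x\hat\sigma^3_y+J_\perp\hat\sigma^1_x\hat\sigma^1_y-J_\perp\hat\sigma^2_x\hat\sigma^2_y\big)-\tfrac h2\sum_x\hat\sigma^3_x .$$
In the eigenbasis $|\sigma\rangle$ of the $\hat\sigma^1_x$, its off-diagonal elements are $-h/2$ for a single flip and $-(J_z+J_\perp\sigma_x\sigma_y)/4\le0$ for a pair flip. The ground state $\psi(\sigma)$ is therefore positive.

For a set of sites $B$ and configurations $\sigma,\sigma'$ outside $B$, define
$$G_B(\sigma,\sigma')=\sum_{s\in\{\pm1\}^B}\psi(s,\sigma)\psi(s,\sigma'),\qquad\mathcal R=\frac{G_B(\sigma^x,\sigma')}{G_B(\sigma,\sigma')},$$
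where $\sigma^x$ is $\sigma$ flipped at $x\notin B$. For empty $B$ this is $\psi(\sigma^x)/\psi(\sigma)$.

**Lemma 4.** Uniformly in $L,B,x,\sigma,\sigma'$, we have $C^{-1}\le\mathcal R\le C$. Changing $\sigma,\sigma'$ at distance at least $d$ from $x$ changes $\mathcal R$ by at most $Ce^{-d/C}$.

*Proof.* **Large field.** Following Kirkwood and Thomas [6], write $\psi=\exp\sum_{X\ne\emptyset}\phi_X\sigma_X$, where $\sigma_X=\prod_{x\in X}\sigma_x$ and $\phi$ is translation invariant. Put $u_x=-2\sum_{X\ni x}\phi_X\sigma_X$. The Schrödinger equation reads
$$\sum_X|X|\phi_X\sigma_X=\sum_x\Big[\tfrac12(e^{u_x}-1-u_x)+h^{-1}\Phi_x\Big]+{\rm const}.$$
Here $\Phi_x$ is the sum, over the two forward neighbours $y$ of $x$, of
$$\tfrac14\big[(J_z+J_\perp\sigma_x\sigma_y)\,\psi(\sigma^{xy})/\psi(\sigma)+J_\perp\sigma_x\sigma_y\big].$$

Let $l(X)$ be the least number of bonds in a connected graph containing $X$, and let $\|\phi\|=\sum_{X\ni0}|\phi_X|e^{2l(X)}$. On functions $\sum u_X\sigma_X$, the norm $\sum|u_X|e^{2l(X\cup\{0\})}$ is submultiplicative.

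Solve the equation for the $\phi_X$ on the left. By translation invariance, the factor $1/|X|$ cancels the sum over $x$. The resulting map has norm at most $C\|\phi\|^2+C/h$ and Lipschitz constant at most $C\|\phi\|+C/h$. For $h\ge h_1$, with $h_1$ independent of $L$, it thus has a fixed point with $\|\phi\|\le C/h$. This gives a positive eigenvector, hence the ground state.

Now $\mathcal R$ is the average of $e^{u_x}$ in a classical Gibbs measure on $B$ with weak, exponentially decaying interactions. Dobrushin's comparison theorem [7] proves the lemma for $h\ge h_1$, with $\mathcal R\in[\frac12,2]$.

**Continuation in $h$.** Replace $\psi$ by $e^{-\beta H^s}|{\Uparrow}\rangle$, where $|{\Uparrow}\rangle$ has all $\hat\sigma^3_x=1$, and let ${\rm Re}\,h>0$. Associate with a tensor in the $\hat\sigma^3$ basis the polynomial in which each down index contributes its own variable $\zeta$. We use two facts from the quantum Lee–Yang theorem of Asano and of Suzuki and Fisher [8]:

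- For $J_z\ge|J_\perp|$ and ${\rm Re}\,h>0$, each Trotter factor of $e^{-\beta H^s}$ has no zeros in the open unit polydisc.
- Contracting two indices, with a weight of modulus less than one for the down value, preserves this property.

Up to a constant, $G_B(\sigma,\sigma')$ is the polynomial of two copies of the vector contracted over $B$, evaluated at $\zeta=\sigma$, $\zeta'=\sigma'$. Apply Hurwitz's theorem, with $h$ among the variables. It allows the Trotter limit, contraction weights tending to one, and the passage of all $\zeta$'s, or all but one, to their boundary values. No limit vanishes identically, because $G_B>0$ for real $h$. Hence $G_B(\sigma,\sigma')\ne0$, and
$$(1+\zeta)\,G_B(\sigma,\sigma')+(1-\zeta)\,G_B(\sigma^x,\sigma')\ne0\qquad\text{for }|\zeta|<1 .$$
So $\mathcal R$ is analytic for ${\rm Re}\,h>0$, with ${\rm Re}\,\mathcal R\ge0$. By Vitali's theorem the same holds for its limit $\beta\to\infty$, which for real $h$ is the ratio in the lemma.

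Since $\mathcal R(h_1)\in[\frac12,2]$, the Schwarz–Pick lemma bounds $|\mathcal R|$ above and below on compact subsets of the half-plane. The difference of two ratios is thus uniformly bounded on these sets, and is $O(e^{-d/C})$ on $[h_1,2h_1]$. The two-constants theorem gives an exponential bound at every $h>0$. ∎

Rayudu and Takahashi [9] proved that, for $J_z\ge|J_\perp|$ on any graph, $H^s$ has a gap of at least $h/8$ in our normalization. This holds along the path on which both exchange constants are scaled to zero.

The spectral flow [10] therefore gives unitaries $\mathcal U_L$ that map $|{\Uparrow}\rangle$ to the ground state. They are generated by uniformly almost local terms, respect $T_x$, and converge to an automorphism as $L\to\infty$. We extend them to configurations with holes by multiplying each strictly local term of the generator by the projection on "no hole in its support". They then commute with every $n_x$.

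From now on a *flip* means a dressed flip, with projection $\nu_x=\mathcal U_L\,|{\rm flip}\rangle\langle{\rm flip}|_x\,\mathcal U_L^\dagger$.

**Lemma 5.** There is $\gamma>0$ such that $H\ge\gamma\mathcal N-CN$ on all large even tori, where $H$ is measured from its half-filled ground state energy.

*Proof.* First let $N=0$. For a vector $\varphi=\psi\chi$, the ground state representation gives
$$\langle\varphi,H\varphi\rangle\ge\frac h4\sum_x\sum_\sigma\psi(\sigma)\psi(\sigma^x)|\chi(\sigma)-\chi(\sigma^x)|^2 .$$
Let $\mathcal P_x$ project on the vectors for which $\chi$ does not depend on the spins in $x+B_R$. Then $\|(1-\mathcal P_x)\varphi\|^2$ is an averaged conditional variance of $\chi$. Connect configurations in the square by single flips and use $C^{-1}\le\mathcal R\le C$. This gives
$$\sum_x(1-\mathcal P_x)\le C_RH .$$

We claim that $\|\nu_0\mathcal P_0\|_m\to0$ as $R\to\infty$, for each $m$, uniformly in $L$. For each configuration $\xi$ outside $B_R$, $\mathcal P_0$ is the projection on the normalized vector $\psi_\xi\propto\psi(\cdot,\xi)$.

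Let $X=B_r$ with $r=\lfloor R^{1/3}\rfloor$. The reduced density matrix of $\psi_\xi$ on $X$ has entries proportional to $G_{B_R\setminus X}(s\xi,s'\xi)$. A ratio of two entries is a product of at most $2|X|$ ratios $\mathcal R$. By Lemma 4, the matrices for different $\xi$ agree in trace norm up to $C|X|2^{|X|}e^{-R/C}$.

Their average over $\xi$ is the reduced density matrix of $\psi$. Since $\nu_0\psi=0$ and $\nu_0$ is almost local, $\|\nu_0\mathcal P_0\|$ decays faster than any power of $R$. Moreover, for $s\ge2R$, Lemma 4 shows that $\mathcal P_0$ is within $Cs^2e^{-s/C}$ of an operator supported in $B_s$. These two bounds prove the claim.

Since $\nu_0\mathcal P_0\psi=0$, Lemma 1(i), applied after conjugation by $\mathcal U_L$, yields $\sum_x\mathcal P_x\nu_x\mathcal P_x\le\epsilon_R\mathcal N$ with $\epsilon_R\to0$. Hence
$$\mathcal N\le2\sum_x(1-\mathcal P_x)+2\sum_x\mathcal P_x\nu_x\mathcal P_x\le2C_RH+2\epsilon_R\mathcal N .$$
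A large fixed $R$ proves the case $N=0$.

To include holes, apply to this inequality the unital, completely positive map that acts on each site as $O\mapsto O\oplus\langle\uparrow|O|\uparrow\rangle\,|{\rm hole}\rangle\langle{\rm hole}|$. The images of the two sides differ from $H$ and $\gamma\sum\nu_x$ by sums of almost local Hermitian terms that vanish on hole-free states. By Lemma 1(ii), these differences are bounded by $CN$. ∎

The inequality passes to the excitations of the infinite-volume state $\Omega$. By restriction to large squares, it also gives $\omega[H]\ge\gamma\rho(\omega)-C\delta$ for $T$-invariant states.

From here on we work in the frame in which $\Omega$ is a product state. In this frame $c$ and the terms of $H$ are almost local, while $n_x$ and $V$ are unchanged.

---

We can now compare the doped and undoped spectra.

*Proof of Theorem 1.* Mixing $\Omega$ with the empty lattice shows that $e(\delta)\le C\delta$. Thus $\rho(\omega)\le C\delta$ by Lemma 5.

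We first remove $V$ from the dynamics. Let $O=\sum_rO_r$ be almost local and create one hole. Then $[V,O_r]$ is the sum of

- the commutator with the part of $V$ inside $B_r$;
- for each $z\notin B_r$, the term $v\,n_z\sum_{y\in B_r}|y-z|^{-3}[n_y,O_r]$, whose norm is at most $C(1+r)^5(1+|z|)^{-3}\|O_r\|$.

Let $Y$ be one of these terms and $X$ its support. Both $Y$ and $Y^\dagger$ annihilate states with no hole in $X$. At most $|X|^2$ translates of $X$ meet $X$, so
$$\Sigma^+_Y+\Sigma_Y^-\le\sum_x|\omega(\{T_x(Y)^\dagger,Y\})|\le2|X|^3\|Y\|^2\delta .$$
Also, $Y^\dagger$ requires two holes in $B_r$ for the first kind of term, and holes at $z$ and in $B_r$ for the second.

Sum the seminorms over $z$ and $r$. For $\omega(YY^\dagger)^{1/2}$, use Cauchy–Schwarz in $z$ with weight $(1+|z|)^{-3}$. For a fixed large $m$ we obtain
$$\Sigma^\pm_{[V,O]}\le C\|O\|_m^2\,\delta,\qquad\int dk\,\Sigma^+_{[V,O]}\le C\|O\|_m^2\,p(\omega).$$
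Insert these bounds in
$$\tau_s(c)-\tau^0_s(c)=i\int_0^s\tau_{s-s'}([V,\tau^0_{s'}(c)])\,ds'.$$
The seminorms are invariant under $\tau$, the norms of $\tau^0_{s'}(c)$ grow polynomially, and $\hat g$ decays rapidly. Therefore
$$\Sigma^\pm_{c_g-c_g^0}\le C\delta,\qquad\int dk\,\Sigma^+_{c_g-c^0_g}\le Cp(\omega).\tag{1}$$

Finally, $\Sigma^+_{c^0_g}+\Sigma^-_{c_g^0}$ is the expectation of the Fourier sum of $\{T_x(c_g^0)^\dagger,c_g^0\}$. This operator is almost local uniformly in $k$, and its vacuum expectation is $W_0(k)$. Lemma 1 and (1) give the first bound of the theorem. The second follows from the sum rule. ∎

---

The quantitative test on the IPES side requires quasiparticles. We construct them as exactly canonical fermions.

The one-hole space decomposes over $k$. Its fibre is spanned by the configurations of flips seen from the hole. The fibre Hamiltonian $H(k)\ge0$ is a fixed operator plus a trigonometric polynomial with bounded coefficients, because only the hopping term moves the hole.

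Let $\Pi$ be the finite-rank projection on configurations in which all flips lie within $B_R$ around the hole. Apply Lemma 3(a) to $H$. A square containing the hole has energy at least zero, and every other square costs at least $\gamma$ per flip. Thus
$$H(k)\ge\gamma(1-\Pi)-\frac CR\,\mathcal N,\qquad\gamma\mathcal N\le H(k)+C .$$
Set $\kappa=\gamma/20$ and fix $R$ large. Then
$$\langle u,\Pi u\rangle\ge\tfrac12\|u\|^2\tag{2}$$
on the spectral subspace $H(k)\le5\kappa$. In particular, the spectral subspace $\mathcal S(k)$ for energies at most $4\kappa$ has dimension at most $m_0={\rm rank}\,\Pi$.

If $u$ is a normalized zero mode at $k_0$, then $\langle u,H(k)u\rangle$ is smooth, nonnegative and zero at $k_0$. Hence $E_1(k)\le C|k-k_0|^2$, and $E_F\le C\delta$.

Bands may cross, so we embed $\mathcal S(k)$ in ${\rm ran}\,\Pi=\mathbb C^{m_0}$ without choosing eigenvectors. Let $\chi$ be a smooth function of $H(k)$, with values in $[0,1]$, equal to 1 up to $4\kappa$ and to 0 beyond $5\kappa$. By (2), $\chi\Pi\chi+1-\chi^2\ge\frac12$. Define
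$$Z=(\chi\Pi\chi+1-\chi^2)^{-1}\chi\big|_{{\rm ran}\,\Pi},\qquad M=Z^\dagger Z+(1-\Pi Z)^\dagger(1-\Pi Z).$$
For $u\in\mathcal S(k)$ we have $Z\Pi u=u$. The matrix $M(k)$ is smooth and positive definite. Therefore
$$I(k)=M(k)^{1/2}\,\Pi$$
is smooth in $k$ and isometric on $\mathcal S(k)$.

Now add $m_0$ auxiliary fermions $f_j$ per site. Choose smooth real functions as follows.

- $\theta(E)=\pi/2$ on $[0,\kappa]$, and $\theta$ is supported in $[-\kappa,2\kappa]$.
- $\lambda(E)$ is nondecreasing, equals $E$ on $[0,2\kappa]$, and equals $4\kappa$ for $E\ge4\kappa$.
- $\lambda_1(E)\ge\kappa/2$, and $\lambda_1=\lambda$ for $E\ge\kappa$.

Let $\mathcal T$ and $\mathcal F$ be the free Hamiltonians of the $f$'s with symbols
$$\varepsilon(k)=4\kappa+I\,[\lambda(H(k))-4\kappa]\,I^\dagger,\qquad\varepsilon_1(k)=4\kappa+I\,[\lambda_1(H(k))-4\kappa]\,I^\dagger .$$
For an eigenvector $u\in\mathcal S(k)$ of energy $E$, the vector $Iu$ has eigenvalues $\lambda(E)$ and $\lambda_1(E)$. On $(I\mathcal S)^\perp$ both symbols equal $4\kappa$. The eigenvalues of $\varepsilon(k)$ below $2\kappa$ are thus exactly the bands $E_j(k)$.

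Each basis vector of ${\rm ran}\,\Pi$ is created from $\Omega$ by a local operator $O_i$. Combine translates of the filtered operators $(O_i)^0_\theta$ with the Fourier coefficients of $M^{1/2}$. This gives almost local operators $a_j^\dagger$ for which $a_j^\dagger\Omega$ has wave function $\theta(H(k))I^\dagger e_j$, where $e_j$ is the standard basis of $\mathbb C^{m_0}$.

Acting on a one-hole state of energy at most $\gamma/2$, the operator $a_j$ leaves an energy below $\gamma$. The result is therefore a multiple of $\Omega$. Define
$$U=\exp\sum_{x,j}T_x(a_j^\dagger f_j-f_j^\dagger a_j),\qquad\alpha(O)=U^\dagger OU,\qquad K=\alpha(H+\mathcal F)-\mathcal T .$$
The unitary $U$ is well defined in each charge sector, and it is the identity at charge zero. The automorphism $\alpha$ is defined on the whole observable algebra, and it preserves the charge density of $T$-invariant states.

**Lemma 6.** There is $\gamma_1>0$ such that, for every $T$-invariant state $\omega'$,
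$$\gamma_1\rho(\omega')-Cp(\omega')\le\omega'[K]\le C\big(\rho(\omega')+p(\omega')\big).$$

*Proof.* At charge zero, $K=H\ge\gamma\mathcal N$.

At charge one, let $\mathcal L$ be spanned by the states $f^\dagger\Omega$ and the one-hole states of energy at most $\gamma/2$. Both $\mathcal L$ and its orthogonal complement are invariant under $U$, $H+\mathcal F$ and $\mathcal T$. On the complement, $K\ge\gamma/2-4\kappa>\kappa$.

On $\mathcal L$, the operator $U$ rotates each pair $(Iu,u)$ by the angle $\theta(E)$ and fixes everything orthogonal to these pairs. On such a pair, $H+\mathcal F$ has eigenvalues $(\lambda_1(E),E)$. There are three cases.

- For $E\le\kappa$, the two vectors are exchanged up to sign.
- For $\kappa\le E\le2\kappa$, they are degenerate.
- For $E\ge2\kappa$, they are not rotated.

In each case the transformed Hamiltonian gives $Iu$ the energy $\lambda(E)$, which $\mathcal T$ cancels, and gives $u$ an energy at least $\kappa/2$. On $(I\mathcal S)^\perp$, $\mathcal F$ and $\mathcal T$ cancel. So $K$ annihilates all states $f^\dagger\Omega$, and $K\ge\kappa/2$ on their complement in this sector.

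The terms of $\alpha(H)-H$ annihilate all states of charge zero. Lemmas 1(ii) and 5 therefore give $K\ge\gamma\mathcal N-C$ at charge one. Since $\mathcal N$ also vanishes on $f^\dagger\Omega$, the two bounds combine to
$$K\ge2\gamma_1\mathcal N\qquad\text{at charge at most one,}$$
for some $\gamma_1>0$.

Lemma 3(b) now applies and gives the upper bound. For the lower bound, take a square $\Box$ of side $R'$ and decompose the state in it by charge. The components of charge at least two have energy bounded below by a constant depending on $R'$, and probability at most $CR'^5p$. Hence
$$\langle K\rangle_\Box\ge2\gamma_1R'^2\rho-C_{R'}\,p .$$
Use Lemma 3(b) with $R'$ large. ∎

*Proof of Theorem 2(a).* **Lower bound.** Extend a $T$-invariant physical state $\omega$ by empty auxiliary modes, and put $\omega'=\omega\circ\alpha^{-1}$. Then $\omega[H]=\omega'[\mathcal T]+\omega'[K]$ and $\omega[V]\ge vp(\omega)/2$. By Lemmas 2 and 6 there is $v_0$ such that, for $v\ge v_0$,
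$$\omega[H+V]\ge\omega'[\mathcal T]+\gamma_1\rho(\omega')+p(\omega)\ge0.\tag{3}$$

Let $0\le\tilde n(k)\le1$ be the occupation matrix of the $f$'s in $\omega'$. Let $\tilde n_F(k)$ project on $\varepsilon(k)<E_F$. Define
$$\mathcal D=\tilde n_F(1-\tilde n)\tilde n_F+(1-\tilde n_F)\,\tilde n\,(1-\tilde n_F),\qquad\Gamma(k)={\rm tr}\,|\varepsilon-E_F|\,\mathcal D\ge0 .$$
We have
$$\int dk\,{\rm tr}\,\tilde n\ge\delta-\rho(\omega'),\qquad e_F=E_F\delta+\int dk\,{\rm tr}\,(\varepsilon-E_F)\tilde n_F .$$
So for a ground state, (3) becomes
$$e(\delta)-e_F(\delta)\ge\int dk\,\Gamma+(\gamma_1-E_F)\rho(\omega')+p(\omega).\tag{4}$$

**Upper bound.** On a large torus, fill the lowest levels of $\varepsilon(k)$ with $f$'s up to density $\delta_1=\delta+\delta^{5/4}$. The two-particle density of this Slater determinant is at most $\delta_1^2$.

We remove close pairs gently. Let $\vartheta(z)$ equal $\pi/2$ for $|z|\le\delta^{-1/8}$, vanish for $|z|\ge\delta^{-1/4}$, and be linear in $\ln|z|$ in between. Then $\sum_z|\nabla\vartheta|^2\le C/|\ln\delta|$.

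In first quantization, attach to each pair $i<j$ a qubit in the state
$$\cos\vartheta(x_i-x_j)\,|0\rangle+\sin\vartheta(x_i-x_j)\,|1\rangle .$$
Measure these qubits and discard every particle that belongs to a pair with outcome 1. For each outcome the wave function remains antisymmetric in the retained particles.

Attaching the qubits multiplies the amplitude for particle $i$ to hop by $y$ by the overlap
$$\prod_{j\ne i}\cos[\vartheta(x_i+y-x_j)-\vartheta(x_i-x_j)].$$
Use $1-\prod\cos\beta_j\le\frac12\sum\beta_j^2$. The kinetic energy per site rises by at most
$$\tfrac12\delta_1^2\sum_y\|\hat\varepsilon(y)\|\sum_z[\vartheta(z+y)-\vartheta(z)]^2\le\frac{C\delta^2}{|\ln\delta|},$$
where the hopping amplitudes $\hat\varepsilon(y)$ decay rapidly.

The measurement does not change the mean kinetic energy. Discarding particles cannot increase it, since $\varepsilon\ge0$. The discarded density is at most $C\delta^{3/2}$. Retained particles are more than $\delta^{-1/8}$ apart, so $p\le C\delta^{17/8}$.

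Take an infinite-volume limit, add the spin vacuum, and compose the resulting state with $\alpha$. By Lemmas 2 and 6, the energy per site of $H+\mathcal F+V$ is at most
$$e_F(\delta_1)+C\delta^2/|\ln\delta|\le e_F(\delta)+C'\delta^2/|\ln\delta| .$$

Now restrict this state to the physical operators. By (3), $H+V$ contributes a nonnegative amount, while each auxiliary fermion costs at least $\kappa/2$ in $\mathcal F$. The auxiliary density is therefore $O(\delta^2)$. The restricted state has hole density at least $\delta$ and obeys the same energy bound. Mixing it with $\Omega$ lowers the density to exactly $\delta$ without raising the energy.

This proves the energy estimate. The bound on the chemical potential follows because $e$ is convex, $e\ge0$, $e(0)=0$ and $e(2\delta)\le C\delta^2$. ∎

Combining the upper bound with (4) and Lemma 2, every ground state satisfies
$$\int dk\,\Gamma+\rho(\omega')+p(\omega)+p(\omega')\le\frac{C\delta^2}{|\ln\delta|}.\tag{5}$$

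*Proof of Theorem 2(b).* The vector $c^0_g\Omega$ has wave function $g(H(k))u_0$, where $u_0$ is the wave function of $c\Omega$. Put
$$w(k)=I(k)\,g(H(k))\,u_0,\qquad O=\alpha(c_g^0)-f^\dagger(w),$$
where $f^\dagger(w)$ creates an auxiliary fermion with wave function $w$. Since $w$ is smooth, $O$ is almost local. Since $\theta=\pi/2$ on $[0,\kappa]$, we have $O\Omega=0$.

The adjoint $O^\dagger$ annihilates $\Omega$, because it lowers the charge. It also annihilates every $f^\dagger_{jx}\Omega$. To see this, note that $Uf^\dagger_{jx}\Omega$ consists of a hole-free part and a one-hole part of energy at most $2\kappa$. The operator $(c_g^0)^\dagger$ annihilates the first and takes the second to energy at most $3\kappa<\gamma$. So $O^\dagger f_{jx}^\dagger\Omega$ is a multiple of $\Omega$, with coefficient $\langle O\Omega,f^\dagger_{jx}\Omega\rangle=0$.

Lemma 1(iii) and (5) give $\omega'(OO^\dagger)\le C\delta^2/|\ln\delta|$. In the state $\omega'$ we have $\Sigma^+_{f^\dagger(w)}=\langle w,\tilde nw\rangle$. Together with (1), this yields
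$$\int dk\,\Big|\sqrt{W^+}-\sqrt{\langle w,\tilde nw\rangle}\Big|^2\le\frac{C\delta^2}{|\ln\delta|}.\tag{6}$$
Where $E_1(k)\ge E_F+\eta$, we have ${\rm tr}\,\tilde n\le\Gamma/\eta$. With (5) and (6), this proves the first bound in (b).

Both weights in (6) have integral $O(\delta)$. Cauchy–Schwarz therefore gives
$$\int dk\,|W^+-\langle w,\tilde nw\rangle|\le C\delta^{3/2}.$$
Because $I$ is isometric on $\mathcal S$, we also have $\langle w,\tilde n_Fw\rangle=W_F$.

It remains to compare $\tilde n$ with $\tilde n_F$. Treating the levels within $\eta$ of $E_F$ separately gives $\int dk\,{\rm tr}\,\mathcal D\le C\Delta$. Splitting $w$ along $\tilde n_F$ and $1-\tilde n_F$ gives
$$|\langle w,(\tilde n-\tilde n_F)w\rangle|\le C\,{\rm tr}\,\mathcal D+C\,\mathbf 1(\tilde n_F\ne0)\sqrt{{\rm tr}\,\mathcal D}.$$
The set where $\tilde n_F\neq0$ has measure at most $\delta$. Integration proves the second bound. ∎

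---

We turn to the shape of the occupied region. Say that the one-hole mass is *finite* if $D$ is Lipschitz near $E=0$. This holds when the bands reach zero at finitely many momenta and are smooth there with positive definite Hessians. It is a property of a single hole in the undoped system.

**Corollary.** In the setting of Theorem 2(b), if the mass is finite, then
$$\int dk\,|W^+-W_F|+\int_{E_1(k)<E_F}dk\,|W^--(W_0-W_F)|\le\frac{C\delta}{|\ln\delta|^{1/4}} .$$
The pockets $\{k:E_j(k)<E_F\}$ have total area $\delta$ in units of the Brillouin zone.

*Proof.* Take $\eta=\delta/\sqrt{|\ln\delta|}$, so that $\Delta\le C\eta$. The second integral is controlled by the first and by Theorem 1. The area is $D(E_F)=\delta$, since $D$ is continuous. ∎

Up to an error $o(\delta)$, the band-edge peak thus disappears from PES inside the pockets and reappears in IPES with the same weight.

**Proposition.** For $J_\perp=0$, every $t\ne0$ and every $h>0$, the mass is finite. The pockets are centred at $(0,0)$ and $(\pi,\pi)$.

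*Proof.* Here $\Omega$ is the Néel state and no dressing is needed. With a sign change on one sublattice, all one-hole hopping amplitudes equal $-|t|$. Use only the even translations, and fix the total $S^3$ relative to $\Omega$. The configurations are then connected by hopping [11]. By (2), only finitely many such sectors contribute at low energy.

Consider a sector whose spectrum reaches zero. Replacing amplitudes by their moduli cannot raise the energy, so zero is an eigenvalue at $k=0$. By connectivity it is simple, with a positive eigenvector $\varphi_0$. For $\varphi=\varphi_0\chi$,
$$\langle\varphi,H(k)\varphi\rangle=|t|\sum_{\text{edges }ab}\varphi_0(a)\varphi_0(b)\,|\chi(a)-e^{ik\cdot d_{ab}}\chi(b)|^2,$$
where $d_{ab}$ is the step of the hole.

Each of the finitely many configurations in $\Pi$ is joined by finite paths to its translates by $(1,\pm1)$. Summing along these paths gives
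$$\langle\varphi,H(k)\varphi\rangle\ge C^{-1}\sum_\pm|1-e^{i(k_1\pm k_2)}|^2\,\langle\varphi,\Pi\varphi\rangle .$$
By (2), the band reaches zero only at $k=0$ modulo $(\pi,\pi)$, and it grows quadratically there. It is analytic near that point, because the eigenvalue is simple and isolated. ∎

---

Rigid band filling has been supported by several numerical studies. Besides Ref. [2], these include the few-hole calculations of Gooding et al. [12], and the work of Eder and Ohta [13], who added a density repulsion to expose the pockets. Recent tensor network calculations address the doped spectral function [14] and departures from a large Fermi surface [15] on much larger systems. Series expansions [16] support a finite one-hole mass at $(\pi/2,\pi/2)$ for isotropic exchange. These results are numerical or approximate. We know of no earlier proof of the RBA at positive doping that covers arbitrary $t/J$ or isotropic exchange.

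Several of our ingredients have a history. Deducing decay of correlations from Lee–Yang analyticity goes back to Penrose and Lebowitz [17]. Relative bounds for terms that annihilate the vacuum, and the energy filter in Lemma 3, come from the theory of gap stability [18]. Almost local creation operators for isolated bands appear in Refs. [19], and quasiparticles of weakly perturbed product states in Ref. [20]. The logarithmic cutoff and the scale $\delta^2/|\ln\delta|$ are those of the dilute two-dimensional Fermi gas [21]. What we add is the bound of Lemma 5 at arbitrarily weak field, and the reduction in Lemma 6 of a strongly coupled hole gas to canonical fermions.

In summary, for every $t/J$ and every nonzero staggered field, light doping changes the spectral function only by $O(\sqrt\delta)$. With enough repulsion, the chemical potential stays within $O(\delta)$ of the edge of the half-filled band, and the low-energy IPES weight concentrates at that edge. For finite mass, it fills small pockets exactly as the RBA prescribes, to leading order in $\delta$.

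The result has limits.

- The threshold $v_0$ and the admissible range of $\delta$ are not explicit, and they depend on $h$. We make no claim for $h=v=0$, where phase separation [22] and spiral order [23] compete with hole pockets.
- For $J_\perp>0$, Theorems 1 and 2 are unconditional, but we have not proved the finite mass assumed in the Corollary.
- We have not shown that the half-filled peak has nonzero weight at the band edge. The theorems transfer whatever weight it has.
- The Fermi step is sharp only to leading order in $\delta$, so pairing on a much smaller energy scale is not excluded.

**References**

[1] W. Stephan and P. Horsch, Phys. Rev. Lett. **66**, 2258 (1991).

[2] R. Eder, Y. Ohta and T. Shimozato, Phys. Rev. B **50**, 3350 (1994).

[3] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, Sec. 6.2; H. Araki and H. Moriya, Rev. Math. Phys. **15**, 93 (2003).

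[4] L. Becker, S. Teufel and M. Wesle, arXiv:2507.13321, Sec. 2.

[5] S. Teufel and T. Wessel, arXiv:2507.03319.

[6] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983); N. Datta and T. Kennedy, J. Stat. Phys. **108**, 373 (2002).

[7] H.-O. Georgii, *Gibbs Measures and Phase Transitions*, Sec. 8.2.

[8] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971). For the tensor formulation see B. Wong, S. Bravyi, D. Gosset and Y. Liu, arXiv:2602.03605.

[9] C. Rayudu and J. Takahashi, arXiv:2607.10765. See also S. Bravyi, D. Gosset, Y. Liu and B. Wong, arXiv:2607.14401.

[10] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. **309**, 835 (2012).

[11] Y. Nagaoka, Phys. Rev. **147**, 392 (1966); H. Tasaki, Phys. Rev. B **40**, 9192 (1989).

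[12] R. J. Gooding et al., arXiv:cond-mat/9308010.

[13] R. Eder and Y. Ohta, arXiv:cond-mat/9407097; Y. Ohta and R. Eder, arXiv:cond-mat/9411010.

[14] M. Ulaga, A. Sinha and A. Wietek, arXiv:2606.16968.

[15] H.-X. Wang, Z.-Y. Yue, W.-Y. Liu and Z.-C. Gu, arXiv:2611.14101.

[16] C. J. Hamer, W. Zheng and J. Oitmaa, arXiv:cond-mat/9806367.

[17] O. Penrose and J. L. Lebowitz, Commun. Math. Phys. **39**, 165 (1974).

[18] S. Bravyi and M. B. Hastings, Commun. Math. Phys. **307**, 609 (2011); S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013).

[19] J. Haegeman et al., arXiv:1305.2176; S. Bachmann, W. Dybalski and P. Naaijkens, arXiv:1412.2970.

[20] D. A. Yarotsky, arXiv:math-ph/0411042.

[21] E. H. Lieb, R. Seiringer and J. P. Solovej, arXiv:math-ph/0412080.

[22] V. J. Emery, S. A. Kivelson and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990).

[23] B. I. Shraiman and E. D. Siggia, Phys. Rev. Lett. **62**, 1564 (1989).
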